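\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb{F}}
\def\Fp{\mathbb{F}_p}
\def\cFp{{\mathcal F}_p}
\def\su{\subseteq}
\def\w{\omega}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}

\begin{document}
\title[Nilpotent quotients and restricted enveloping algebras]
{Nilpotent quotients determined by restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional $p$-nilpotent restricted Lie algebra over a perfect field $\F$. Usefi showed that the restricted enveloping algebra $u(L)$ determines $L/(L'^p+\gamma_3(L))$. We prove that it determines $L/(L'^p+\gamma_{p+1}(L))$. If $\F$ is algebraically closed, this holds for every finitely generated $L$. For finitely generated algebras the index $p+1$ is best possible, for every prime $p$. We also show that in characteristic two $L/L'^2$ is not determined, even when $L$ is finite-dimensional and $2$-nilpotent.
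\end{abstract}

\maketitle

\section{Introduction}

Let $u(L)$ be the restricted enveloping algebra of a restricted Lie algebra $L$ over a field $\F$ of characteristic $p$. An object attached to $L$ is called {\em determined} if its isomorphism type depends only on the associative algebra $u(L)$. The question whether $L$ itself is determined is known as the restricted isomorphism problem. It has been studied mostly for the class $\cFp$ of finite-dimensional $p$-nilpotent algebras, where it corresponds to the modular isomorphism problem for finite $p$-groups.

Over a perfect field, Usefi proved that the abelian and the metacyclic members of $\cFp$ are determined, see \cite{U10} and \cite{U08}. In general both problems have a negative answer. Counterexamples among $2$-groups were found in \cite{GLMR}, and Garc\'ia-Mart\'inez \cite{GM} recently gave counterexamples in $\cFp$ over every field of characteristic $p$. It is therefore natural to ask how large a quotient of $L$ is determined.

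Write $\gamma_i(L)$ for the terms of the lower central series and $L'=\gamma_2(L)$. Let $L'_p$ and $L'^p$ be the restricted subalgebras generated by $L'$ and by the $p$-th powers of the elements of $L'$, respectively. The main theorem of \cite{U10} says that $L/(L'^p+\gamma_3(L))$ is determined if $L\in\cFp$ and $\F$ is perfect. This is the counterpart of a theorem of Sandling \cite{S} on $p$-groups. We know of no later improvement for restricted Lie algebras, but there are related results elsewhere. For odd $p$, Hertweck \cite{H} proved that a finite $p$-group $G$ with trivial fourth dimension subgroup $D_4(G)$ is determined by $\Fp G$, and Tuzzolo \cite{T} proved that $\Fp G$ always determines $G/D_p(G)$. In characteristic zero, Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} proved that nilpotent Lie algebras are determined by their universal enveloping algebras.

Our main result replaces $\gamma_3$ by $\gamma_{p+1}$ in Usefi's theorem and weakens the hypothesis on $L$. The proof, in Section \ref{quo-sec}, borrows two ideas. As in R\"ohl \cite{R} and \cite{T}, we lift an isomorphism to a free algebra. As in \cite{CPRW}, we use the Poincar\'e-Birkhoff-Witt (PBW) splitting to remove the Lie part of the lift. We reach class $p$ because on the commutator ideal this splitting still exists in degree $p$.

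\begin{thmA}
Let $L$ be a finitely generated restricted Lie algebra over a perfect field $\F$. Suppose that $L/L'_p$ contains no non-zero torus, as is the case when $L\in\cFp$, or that $\F$ is algebraically closed. Then the restricted Lie algebra $L/(L'^p+\gamma_{p+1}(L))$ is determined.
\end{thmA}

In particular, the restricted isomorphism problem has a positive answer over perfect fields for all $L\in\cFp$ of class at most $p$ with $L'^p=0$, see Corollary \ref{class-p}. There is also a consequence for ordinary enveloping algebras, see Corollary \ref{ordinary}. Small examples in Section \ref{fin-sec} show that neither the term $L'^p$ nor the hypotheses on the field can be omitted. The role of $\gamma_{p+1}(L)$ is the subject of our second result.

\begin{thmB}
Let $\F$ be any field of characteristic $p$.
\begin{enumerate}
\item There are finitely presented restricted Lie algebras $L$ and $H$ over $\F$ such that $L/L'_p$ contains no non-zero torus, $u(L)\cong u(H)$, and
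$$
L/(L'^p+\gamma_{p+2}(L))\not\cong H/(H'^p+\gamma_{p+2}(H)).
$$
\item If $p=2$, there are $L,H\in{\mathcal F}_2$ such that $u(L)\cong u(H)$ and
$$
L/(L'^2+\gamma_5(L))\not\cong H/(H'^2+\gamma_5(H)).
$$
Consequently, $L/L'^2\not\cong H/H'^2$.
\end{enumerate}
\end{thmB}

Thus the index $p+1$ in Theorem A is optimal for every $p$. The algebras in part (1) are infinite-dimensional, and we do not decide the optimal index within $\cFp$ alone. For $p=2$ it is $3$ or $4$. For odd $p$ we know only that it is at least $p+1$, and that no fixed truncation of $u(L)$ can give more, see Corollary \ref{truncation}.

\section{Preliminaries}\label{pre-sec}

We refer to \cite{J} for the PBW Theorem, for Jacobson's formula for $(x+y)^p$, and for Jacobson's theorem that a $p$-map may be prescribed on a basis, provided that $(\ad x)^p=\ad x^p$ for each basis element $x$. The augmentation ideal of $u(L)$ is denoted by $\w(L)$. If $\chi:u(L)\to\F$ is an algebra homomorphism, then $x\mapsto x-\chi(x)$, for $x\in L$, extends to an automorphism of $u(L)$. So if $u(L)\cong u(H)$, we can choose an isomorphism that maps $\w(L)$ onto $\w(H)$.

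By \cite{RSh}, the dimension subalgebras of $L$ are given by
$$
D_n(L)=L\cap \w^n(L)=\sum_{ip^j\geq n}\gamma_i(L)^{p^j}.
$$
Hence $\gr(L)=\bigoplus_n D_n(L)/D_{n+1}(L)$ is the restricted Lie subalgebra of $\gr(u(L))$ generated by the elements of degree one. An isomorphism $u(L)\to u(H)$ preserving the augmentation ideals therefore induces an isomorphism $\gr(L)\to\gr(H)$.

We need the structure of a finitely generated abelian restricted Lie algebra over a perfect field, see \cite{J} or \cite[Section 4.3]{BMPZ}. It is the direct sum of a free abelian restricted Lie algebra, a member of $\cFp$, and a finite-dimensional torus. We call the summands its free, nil and toral parts. The first two are direct sums of cyclic algebras. Over an algebraically closed field, a torus has a basis of elements satisfying $x^p=x$.

Let $A$ be an augmented algebra with augmentation ideal $\w$, and let $I=I(A)$ be the ideal generated by all commutators. With $\w^0=A$, we set
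$$
I_k=\sum_{a+b=k-2}\w^aI\w^b\quad(k\geq2),\qquad B(A)=A/I_{p+1}.
$$
For $A=u(L)$, the ideal $I_3$ is the ideal $J_L$ used in \cite{U10}. We keep the letters $\w$ and $I$ for the images of these ideals in $B(A)$.

\begin{lem}\label{B-rules}
The following hold in $B(A)$, for all $x,y\in\w$ and $k\in I$.
\begin{enumerate}
\item A product of more than $p$ elements of $\w$ does not depend on the order of its factors. In particular, $(xy)^p=x^py^p$.
\item The element $x^p$ is central, $x^pk=0$ and $k^p=0$.
\item If $y\in\w^2$, then $(x+y)^p=x^p+y^p$.
\item $(x+y)^{p^2}=x^{p^2}+y^{p^2}$.
\end{enumerate}
\end{lem}
\Proof Interchanging two adjacent factors changes a product of $m$ elements of $\w$ by an element of $I_m$. This gives (1), and (2) follows from (1) and $\w^{p-1}I=0$. By Jacobson's formula, $(x+y)^p-x^p-y^p$ is a linear combination of Lie monomials of length $p$ that involve $y$. These lie in $I$, and they vanish by (1) if $y\in\w^2$. This gives (3) and, together with (2), also (4).
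\qed

We abbreviate $B(u(L))$ to $B(L)$ and put
$$
\Gamma(L)=L'^p+\gamma_{p+1}(L).
$$
This is a restricted ideal of $L$ contained in $I_{p+1}$. Hence $B(L)=B(L/\Gamma(L))$.

Suppose that $\Gamma(L)=0$. Then $L'_p=L'$, the $p$-th powers are central in $L$, and $B(L)/I=u(L/L')$. Jacobson's formula gives
\begin{equation}\label{powers}
(x+z)^p=x^p,\qquad (x+y)^{p^2}=x^{p^2}+y^{p^2}\qquad(x,y\in L,\ z\in L').
\end{equation}
Let $q_1,\ldots,q_n\in\{p,p^2,\ldots\}\cup\{\infty\}$. We call $a_1,\ldots,a_n\in L$ an {\em adapted sequence of type} $(q_i)$ if the elements $a_i^{p^t}$ with $1\leq p^t<q_i$ form a basis of $L$ modulo $L'$, and $a_i^{q_i}\in L'$ whenever $q_i$ is finite. Such a sequence exists if $\F$ is perfect and $L/L'$ is finitely generated with zero toral part.

Let $F$ be the ordinary free Lie algebra on $x_1,\ldots,x_n$, and let $\Lambda=F'/\gamma_{p+1}(F)$.

\begin{lem}\label{presentation}
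Let $\Gamma(L)=0$ and let $a_1,\ldots,a_n$ be adapted of type $(q_i)$. Then the evaluation $c\mapsto c(a)$ maps $\Lambda$ onto $L'$. Let $R$ be its kernel, and for finite $q_i$ choose $c_i\in\Lambda$ with $c_i(a)=a_i^{q_i}$. Among restricted Lie algebras with $\Gamma=0$, the algebra $L$ is defined by the generators $x_i$ and the relations
$$
r=0\quad(r\in R),\qquad x_i^{q_i}=c_i\quad(q_i<\infty).
$$
\end{lem}
\Proof As $L$ is nilpotent, the elements $a_i^{p^t}$ generate it as a Lie algebra. Those with $t\geq1$ are central, so $\Lambda$ maps onto $L'$. The algebra with the stated presentation is spanned by the image of $\Lambda/R$ and the $x_i^{p^t}$ with $p^t<q_i$. Hence its natural map onto $L$ is injective.
\qed

\section{The quotient $L/(L'^p+\gamma_{p+1}(L))$}\label{quo-sec}

In this section $\F$ is perfect. Until the end of the proof of Proposition \ref{finite-case}, we fix $L,H\in\cFp$ with $\Gamma(L)=\Gamma(H)=0$ and an isomorphism $\varphi:B(H)\to B(L)$. Both algebras are local, so $\varphi$ preserves $\w$. We use the same symbols for elements of $L$ and $H$ and for their images in $B(L)$ and $B(H)$.

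\begin{lem}\label{generators}
There are adapted sequences $a_1,\ldots,a_n$ in $L$ and $b_1,\ldots,b_n$ in $H$, of the same type $(q_i)$, such that $\varphi(b_i)\equiv a_i$ modulo $\w^2$ and $\varphi(b_i^{q_i})=a_i^{q_i}$.
\end{lem}
\Proof Take any adapted sequence $b_1,\ldots,b_n$ in $H$, of type $(q_i)$, and any adapted sequence $e_1,\ldots,e_m$ in $L$, of type $(q_j')$. The monomials $e^\mu=e_1^{\mu_1}\cdots e_m^{\mu_m}$ with $0\leq\mu_j<q'_j$ form a basis of $B(L)$ modulo $I$. Let $N$ be the span of those that are neither $1$ nor of the form $e_j^{p^t}$. Then
$$
N\su\w^2,\qquad \w=(L+I)\oplus N.
$$

We claim that $N$ is closed under $p$-th powers. By Lemma \ref{B-rules} it suffices to consider $(e^\mu)^p=e^{p\mu}$, where $e^\mu$ is one of the monomials spanning $N$. If $p\mu_j<q_j'$ for all $j$, this is another such monomial. Otherwise it equals $e_j^{q'_j}e^\nu$ for some $j$, where $\nu$ is divisible by $p$, and $\nu\neq0$ by the choice of $\mu$. It then lies in $I\w^p=0$.

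Write $\varphi(b_i)=a_i+m_i+k_i$ with $a_i\in L$, $m_i\in N$ and $k_i\in I$. By Lemma \ref{B-rules},
$$
\varphi(b_i^{q_i})=a_i^{q_i}+m_i^{q_i}.
$$
The left side lies in $I$. Hence $m_i^{q_i}\in N\cap(L+I)=0$ and $a_i^{q_i}\in L'$. The $a_i$ span $\w/\w^2$, so they generate $L/L'$ as a restricted Lie algebra. Since $u(L/L')\cong u(H/H')$, we have $\dim L/L'=\sum_i\log_pq_i$. Thus $a_1,\ldots,a_n$ is adapted of type $(q_i)$.
\qed

Let $T=\bigoplus_kT_k$ be the free associative algebra on $x_1,\ldots,x_n$. It contains $F=\bigoplus_kF_k$, and it is the restricted enveloping algebra of the free restricted Lie algebra on the $x_i$. Put $\bar T=B(T)$ and $M=I(\bar T)$. As $I_{p+1}=I(T)\cap\w^{p+1}$ in $T$, we have
$$
M=\bigoplus_{k=2}^p\,(I(T)\cap T_k)\ \supseteq\ \bigoplus_{k=2}^pF_k=\Lambda.
$$
In particular, $M$ is also the commutator ideal of $T/\w^{p+1}$. Let $S\su T$ be the span of the symmetrized products
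$$
\frac1{r!}\sum_{\sigma\in\mathrm{Sym}(r)}f_{\sigma(1)}\cdots f_{\sigma(r)}\qquad(f_i\in F,\ 2\leq r\leq p-1).
$$
It is a graded subspace of $\w^2$, and $[F,S]\su S$. Let $E$ be the image of $S\cap I(T)$ in $M$.

\begin{lem}\label{splitting}
We have $T_k=F_k\oplus(S\cap T_k)$ for $1\leq k\leq p-1$, and $M=\Lambda\oplus E$.
\end{lem}
\Proof By the PBW Theorem, the non-empty products of at most $p-1$ elements of $F$ span $F\oplus S$. This space contains $T_k$ for $1\leq k\leq p-1$. It also contains $I(T)\cap T_k$ for $2\leq k\leq p$, since the latter is spanned by products of one commutator $[x_i,x_j]$ and $k-2$ generators. Finally, $F_k\su I(T)$ for $k\geq2$.
\qed

Let $\alpha:\bar T\to B(L)$ be given by $x_i\mapsto a_i$. With $R$ and $c_i$ as in Lemma \ref{presentation}, we define the following subspaces of $M$:
\begin{gather*}
K=M\cap\ker\alpha,\qquad C=R+\textstyle\sum_i\F c_i,\qquad P=K+C,\\
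K^+=K\w+\w K+PM+MP.
\end{gather*}

\begin{lem}\label{kernel}
The following statements hold.
\begin{enumerate}
\item $K\cap\Lambda=R$.
\item $P=C\oplus(P\cap E)$.
\item $P\cap E\su K^+\su K$.
\end{enumerate}
\end{lem}
\Proof The elements $c_i(a)$ are central in $L$, so $[C,F]\su R$. Hence $R\bar T$ is a two-sided ideal modulo which $C$ is central, and $K_0=R\bar T+CM$ is also an ideal. We first show that $K=K_0$.

By Lemma \ref{presentation}, $\ker\alpha$ is generated by $R$ and the elements $r_i=x_i^{q_i}-c_i$. By Lemma \ref{B-rules}, each $r_i$ is central modulo $R\bar T$, and $r_iM=c_iM$. Thus $K_0\su K$ and $\ker\alpha=K_0+\sum_ir_i\bar T$. Suppose that $\sum_ir_it_i\in M$. Then $\sum_ix_i^{q_i}t_i=0$ in the polynomial ring $\bar T/M$, where the $x_i^{q_i}$ form a regular sequence. So there is an alternating matrix $(u_{ij})$ over $\bar T$ with $t_i\in\sum_jr_ju_{ij}+M$. It follows that
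$$
\sum_ir_it_i\in\sum_{i<j}[r_i,r_j]u_{ij}+\sum_ic_iM\su K_0.
$$
This proves that $K=K_0$, and hence that $K^+\su K$.

Call a product $f_1\cdots f_r$ of elements of the image of $F$ in $\bar T$ {\em admissible} if one factor lies in $R$, or if one factor lies in $C$ and another lies in $\Lambda$. Since $M=\Lambda\bar T$, the admissible products span $K$. They lie in $R$ if $r=1$, lie in $K^+$ if $r\geq2$, and vanish if $r\geq p$. Replacing two adjacent factors by their bracket preserves admissibility, because $[C,F]\su R$ and $[\Lambda,F]\su\Lambda$. So for $2\leq r\leq p-1$ an admissible product differs from its symmetrization by a linear combination of shorter admissible products. By induction on $r$, we get $K=R+(E\cap K^+)$. The remaining assertions now follow from $M=\Lambda\oplus E$.
\qed

Let $\beta:\bar T\to B(H)$ be given by $x_i\mapsto b_i$. In the next lemma the $a_i$ are changed by elements of $L'$. By \eqref{powers}, this does not affect the conclusions of Lemma \ref{generators}.

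\begin{lem}\label{exp}
After adding suitable elements of $L'$ to the $a_i$, there is a derivation $\delta$ of $T$ with $\delta(F)\su S$ such that $g=\sum_{j<p}\delta^j/j!$ induces an automorphism of $T/\w^{p+1}$ and $\alpha g=\varphi\beta$ on $M$.
\end{lem}
\Proof Choose an endomorphism $\psi$ of $T$ such that $\psi(x_i)\in x_i+\w^2$ and $\alpha\psi(x_i)=\varphi(b_i)$. Then $\alpha\psi=\varphi\beta$ on $M$.

Let $h$ be an endomorphism of $T$ with $h(x_i)\in x_i+F'$, and let $\delta$ be a derivation with $\delta(x_i)\in S$. Since $[F,S]\su S$, we have $\delta(F)\su S$. As $\delta$ raises degrees, $\delta^a(u)\delta^b(v)\in\w^{p+1}$ for $u,v\in\w$ and $a+b\geq p$. By the Leibniz rule, $g$ is then multiplicative on $T/\w^{p+1}$. It is unipotent there, and so it is an automorphism.

For $2\leq k\leq p-1$, the component of degree $k$ of $hg(x_i)$ is the sum of the components of degree $k$ of $h(x_i)$ and $\delta(x_i)$, plus terms that depend only on the lower components of the $h(x_j)$ and $\delta(x_j)$. By Lemma \ref{splitting}, we can choose these components successively so that $hg(x_i)\equiv\psi(x_i)$ modulo $\w^p$. Then $hg$ and $\psi$ agree on $\w^2/\w^{p+1}$, which contains $M$. Replacing $a_i$ by the value of the Lie polynomial $h(x_i)$ at $a_1,\ldots,a_n$ replaces $\alpha$ by $\alpha h$, and the result follows.
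\qed

We fix these new $a_i$, and write $R_L$, $C_L$, $K_L$, $P_L$ and $K_L^+$ for the subspaces defined by them. The subspaces defined in the same way by the $b_i$ carry the subscript $H$, and we write $d_i$ for the counterpart of $c_i$. By Lemmas \ref{generators} and \ref{exp},
\begin{equation}\label{transport}
g(K_H)=K_L,\qquad g(d_i)\equiv c_i\pmod{K_L}.
\end{equation}
Hence $g(P_H)=P_L$. Since $g$ is multiplicative, we also have $g(K_H^+)=K_L^+$.

\begin{lem}\label{stable}
We have $\delta(P_H)\su K_H^+$.
\end{lem}
\Proof Let $M_m$ be the sum of the components of $M$ of degree at least $m$. As $M_{p+1}=0$, it is enough to prove that
\begin{equation}\label{induction}
\delta(P_H)\su K_H^++M_m
\end{equation}
for every $m\geq2$. This is clear for $m=2$. Assume \eqref{induction} and put $V=K_H^++M_{m+1}$.

Apply the Leibniz rule to the products that span $K_H^+$. Since $K_H^+\su K_H\su P_H$, we deduce from \eqref{induction} that $\delta(K_H^+)\su V$. So $V$ is stable under $\delta$, and hence under $g$. Therefore
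$$
V=g(V)=K_L^++M_{m+1}.
$$
Let $c\in C_H$. By \eqref{induction}, $\delta^2(c)\in V$, so that $g(c)\equiv c+\delta(c)$ modulo $V$. As $g(c)\in P_L$, we obtain
$$
c+\delta(c)\in P_L+M_{m+1}.
$$
Here $c\in\Lambda$ and $\delta(c)\in E$. The projection of $M$ onto $E$ along $\Lambda$ preserves degrees, and it maps $P_L$ into $K_L^+$, by Lemma \ref{kernel}. Thus $\delta(c)\in K_L^++M_{m+1}=V$. Since $P_H=C_H+K_H^+$, again by Lemma \ref{kernel}, this proves \eqref{induction} for $m+1$.
\qed

\begin{prop}\label{finite-case}
Let $L,H\in\cFp$ satisfy $\Gamma(L)=\Gamma(H)=0$. If $B(L)\cong B(H)$, then $L\cong H$.
\end{prop}
\Proof By Lemma \ref{stable}, $g(K_H)=K_H$ and $g(d_i)\equiv d_i$ modulo $K_H$. Comparing with \eqref{transport}, we get $K_H=K_L$ and $c_i-d_i\in K_L$. By Lemma \ref{kernel}, $R_H=R_L$ and $c_i-d_i\in R_L$. So Lemma \ref{presentation} gives the same presentation for $L$ and $H$.
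\qed

This proves Theorem A for $L\in\cFp$. We now treat the general case.
\medskip

\noindent{\sl Proof of Theorem A.}\ Let $u(L)\cong u(H)$. By the PBW Theorem, $H$ is also finitely generated. After factoring out $\Gamma(L)$ and $\Gamma(H)$, we have $\Gamma(L)=\Gamma(H)=0$ and an isomorphism of augmented algebras $B(L)\cong B(H)$. We must show that $L\cong H$.

Let $r$ be the rank of the free part of $L/L'$ and $s$ the dimension of its toral part. The algebra $u(L/L')\cong u(H/H')$ has Krull dimension $r$, and over the algebraic closure of $\F$ it has $p^s$ primitive idempotents. So $r$ and $s$ are the same for $H/H'$. Under either hypothesis of the theorem, the two toral parts are therefore isomorphic.

Choose $e$ such that the $p^e$-th power map is zero on the nil parts of $L/L'$ and $H/H'$, and put $N=e+2$. By \eqref{powers}, the set $L_N=\{x^{p^N}\mid x\in L\}$ is a central restricted subalgebra, and $L/L_N\in\cFp$. By Lemma \ref{B-rules}, the ideal of $B(L)$ generated by $L_N$ is the ideal generated by all $x^{p^N}$ with $x\in\w$. Hence $B(L/L_N)\cong B(H/H_N)$, and Proposition \ref{finite-case} gives an isomorphism
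\begin{equation}\label{f}
f:L/L_N\to H/H_N.
\end{equation}

If $x^{p^N}\in L'$, then $x^{p^e}\in L'$ and so $x^{p^N}=0$. Thus $L_N\cap L'=0$. The image of $L_N$ in $L/L'$ contains the toral part, which therefore lifts to a central torus in $L_N$. This torus is a direct summand of $L$, a complement being the preimage of the sum of the free and nil parts. The same holds for $H$. Removing these summands does not affect \eqref{f}, so we may assume that $s=0$.

Take an adapted sequence $a_1,\ldots,a_n$ in $L$, with $q_i=\infty$ exactly for $i\leq r$, and let $c_i$ be as in Lemma \ref{presentation}. Lift $f(a_i+L_N)$ to $b_i\in H$. Then $c(a)\mapsto c(b)$, for $c\in\Lambda$, is an isomorphism $L'\to H'$, and the $b_i$ form a basis of $H$ modulo $D_2(H)$. Both properties persist when we add $p$-th powers to the $b_i$. For $i>r$ we have $b_i^{q_i}-c_i(b)=y_i^{p^N}$ for some $y_i\in H$. Subtracting $y_i^{p^N/q_i}$ from $b_i$, we achieve $b_i^{q_i}=c_i(b)$. For $i\leq r$ we arrange that the component of $b_i+H'$ in the free part is an $\F$-linear combination of $r$ fixed free generators.

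By Lemma \ref{presentation}, $a_i\mapsto b_i$ now defines a homomorphism $\theta:L\to H$, which maps $L'$ bijectively onto $H'$. It maps the nil part of $L/L'$ into that of $H/H'$. So the bijection $L/D_2(L)\to H/D_2(H)$ induced by $\theta$ is block triangular, with invertible diagonal blocks of sizes $r$ and $n-r$. By the choice of $b_1,\ldots,b_r$, the map $L/L'\to H/H'$ is an isomorphism modulo the nil parts. By the invertibility of the second block, it is surjective on the nil parts. These have the same dimension, namely $\dim L/(L'+L_N)-rN$, by \eqref{f}. Hence $\theta$ is an isomorphism.
\qed

\begin{cor}\label{class-p}
Let $L$ be a finitely generated restricted Lie algebra over a perfect field.
\begin{enumerate}
\item The quotient $L/D_{p+1}(L)$ is determined.
\item If $L\in\cFp$ has nilpotence class at most $p$ and $L'^p=0$, then $L$ is determined.
\end{enumerate}
\end{cor}
\Proof The isomorphism \eqref{f} was obtained without any assumption on tori. Since $D_{p+1}(L)$ contains $\Gamma(L)$ and all $p^2$-th powers, (1) follows. In (2), if $u(L)\cong u(H)$, then $L\cong H/\Gamma(H)$ and $\dim L=\dim H$.
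\qed

\begin{cor}\label{ordinary}
Let $\g$ and $\h$ be finitely generated Lie algebras over a perfect field of characteristic $p$. If their universal enveloping algebras are isomorphic, then $\g/\gamma_{p+1}(\g)\cong\h/\gamma_{p+1}(\h)$.
\end{cor}
\Proof Let $L$ be the restricted subalgebra of $U(\g)$ generated by $\g$, so that $u(L)=U(\g)$. By Corollary \ref{class-p}, it suffices to recover $\g_1=\g/\gamma_{p+1}(\g)$ from $\bar L=L/D_{p+1}(L)$. Give $\g_1$ the $p$-map that vanishes on a basis extending a basis of $\g_1'$. Then $D_2(\g_1)=\g_1'$ and $D_{p+1}(\g_1)=0$, so $\bar L$ maps onto $\g_1$. Take any basis of $\bar L$ modulo $D_2(\bar L)$, and let $G$ be the ordinary Lie subalgebra that it generates. Then $G$ maps onto $\g_1$. The basis has $\dim\g/\g'$ elements, and $\bar L'$ is an image of $\g_1'$. Hence $\dim G\leq\dim\g_1$, and $G\cong\g_1$.
\qed

\section{The quotient $L/(L'^p+\gamma_{p+2}(L))$}\label{sharp-sec}

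In this section $\F$ is any field of characteristic $p$. Let $N$ be the free restricted Lie algebra on $x_1,\ldots,x_{p+2}$ modulo its components of degree at least $p+2$. The algebra $u(N)$ is graded by multidegree, and it agrees with the free associative algebra in degrees at most $p+1$. We view $u(N)$ as an $N$-module under the adjoint action. Let $X$ be the submodule generated by $N$ and the homogeneous elements of degree $p$.

\begin{lem}\label{no-retraction}
No homomorphism of $N$-modules $\pi:X\to N$ restricts to the identity on $N$.
\end{lem}
\Proof Suppose that $\pi$ exists. Passing to its component of multidegree zero, we may assume that $\pi$ preserves multidegrees. For a set $J$ of $p$ indices, let $W_J$ be the span of the words that contain each $x_j$, $j\in J$, exactly once and no other letter. Then $\pi$ projects $W_J$ onto the space $N\cap W_J$ of multilinear Lie elements, which has dimension $(p-1)!$.

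Let $U$ be a set of $p+1$ indices. For distinct $i,j\in U$, define a linear map on words by
$$
\tau_{ij}:W_{U\setminus\{i\}}\to W_{U\setminus\{j\}},\qquad ax_jb\mapsto bx_ia.
$$
For $t_i\in W_{U\setminus\{i\}}$, the equation $\sum_{i\in U}[x_i,t_i]=0$ says that $\sum_ix_it_i$ is invariant under cyclic rotation of words. This holds if and only if $t_j=\tau_{ij}(t_i)$ for all $i\neq j$. Moreover, any one of the $t_i$ can be prescribed arbitrarily. Applying $\pi$ to the equation gives $\sum_i[x_i,\pi(t_i)]=0$. Hence $\pi$ commutes with all the maps $\tau_{ij}$.

Now let $J=\{1,\ldots,p\}$ and $j\in J$. Composing three of these maps,
$$
ax_jb\mapsto bx_{p+1}a\mapsto ax_{p+2}b\mapsto bx_ja,
$$
we see that $\pi$ commutes on $W_J$ with $\rho_j:ax_jb\mapsto bx_ja$. Identify a word $w$ with the cyclic word $*w$, where $*$ is a new letter. This gives the standard action of $\mathrm{Sym}(J\cup\{*\})$ on $W_J$, see \cite{GK}, and $\rho_j$ is the transposition of $*$ and $x_j$. These transpositions generate the group. In particular, $\pi$ commutes with the permutations of $x_1,\ldots,x_p$. Thus $N\cap W_J$ is a direct summand of the regular $\mathrm{Sym}(J)$-module $W_J$. It is then free over a subgroup of order $p$. This is impossible, as $p$ does not divide $(p-1)!$.
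\qed

Put $Y=X/N$. Let $L$ be the restricted Lie algebra generated by $N$ and the vector space $Y$, subject to the relations of $N$ and
$$
[x,y]=x\cdot y\qquad(x\in N,\ y\in Y).
$$
Let $H$ be the restricted Lie algebra generated by elements $j(v)$ depending linearly on $v\in X$, subject to
$$
[j(x),j(v)]=j([x,v]),\qquad j(x)^p=j(x^p)\qquad(x\in N,\ v\in X).
$$
It suffices to impose these relations on bases, so $L$ and $H$ are finitely presented. The graded module $Y$ is generated in degree $p$. We shift its grading so that it is generated in degree one. Then $L$ is graded and generated in degree one. In particular, $L/L'_p$ contains no non-zero torus, and $D_m(L)$ is the sum of the components of degree at least $m$.

Part (1) of Theorem B follows from the next result, since $L'^p+\gamma_{p+2}(L)\su D_{p+2}(L)$ and likewise for $H$.

\begin{prop}\label{sharp}
We have $u(L)\cong u(H)$, but $L/D_{p+2}(L)\not\cong H/D_{p+2}(H)$.
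\end{prop}
\Proof Let $\iota_L:u(N)\to u(L)$ and $\iota_H:u(N)\to u(H)$ be the natural algebra homomorphisms. Both $j$ and $\iota_H$ give $N$-module maps $X\to u(H)$, and they agree on $N$. So there is a homomorphism $\varphi:u(L)\to u(H)$ with
$$
\varphi(x)=j(x)\quad(x\in N),\qquad \varphi(v+N)=j(v)-\iota_H(v)\quad(v\in X).
$$
Similarly, $j(v)\mapsto(v+N)+\iota_L(v)$ defines a homomorphism $u(H)\to u(L)$. The two maps are mutually inverse and preserve the augmentation ideals.

Put $\bar L=L/D_{p+2}(L)$ and $\bar H=H/D_{p+2}(H)$, and suppose that $f:\bar H\to\bar L$ is an isomorphism. We identify $\bar L$ with $\gr(\bar L)$. The map $\varphi$ induces an isomorphism $\bar L\to\gr(\bar H)$ that sends $x_i$ to the class of $j(x_i)$. Its composite with $\gr(f)$ is a graded automorphism of $\bar L$. Composing $f$ with the inverse of this automorphism, we may assume that
$$
f(j(x_i))\equiv x_i\pmod{D_2(\bar L)}.
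$$
Let $\rho:\bar L\to N$ be the homomorphism that fixes $N$ and annihilates $Y$, and consider $\kappa=\rho fj:X\to N$. The restriction $\kappa_0$ of $\kappa$ to $N$ is an endomorphism inducing the identity on $N/D_2(N)$, so it is an automorphism. We have $\kappa([x,v])=[\kappa_0(x),\kappa(v)]$ for $x\in N$ and $v\in X$. Thus $\pi=\kappa_0^{-1}\kappa$ contradicts Lemma \ref{no-retraction}.
\qed

Passing to $L/D_m(L)$ and $H/D_m(H)$, we obtain the following.

\begin{cor}\label{truncation}
For every $m\geq p+2$ there are $L,H\in\cFp$ such that $u(L)/\w^m(L)\cong u(H)/\w^m(H)$ and $L/(L'^p+\gamma_{p+2}(L))\not\cong H/(H'^p+\gamma_{p+2}(H))$.
\end{cor}

\section{Finite-dimensional examples}\label{fin-sec}

We begin with the other hypotheses of Theorem A. In the first two examples, $L_0$ and $L_1$ are members of $\cFp$ with a common basis. Note that an algebra homomorphism $u(L_1)\to u(L_0)$ which fixes this basis modulo $\w^2(L_0)$ is surjective, and hence an isomorphism.

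\begin{exa}
The term $L'^p$ cannot be omitted or replaced by $(L'^p)^p$, even in class two. The example is a simplified instance of the phenomenon found in \cite{GM}. For $t\in\{0,1\}$, let $L_t$ have basis $x,y,w,z,z^p$, with
$$
[x,y]=z,\qquad [x,w]=tz^p,\qquad x^p=y^p=w^p=z^{p^2}=0,
$$
and the other brackets zero. Sending $w$ to $w+yz^{p-1}$ and fixing the other basis elements gives $u(L_1)\cong u(L_0)$. However, $\dim L_t'=1+t$.
\end{exa}

\begin{exa}
Theorem A fails over every imperfect field. Let $\lambda\in\F$ be an element which is not a $p$-th power. Let $L_t$ be abelian with basis $x,w,y,y^p,y^{p^2}$, where
$$
x^p=\lambda y^p,\qquad w^p=t\lambda y^{p^2},\qquad y^{p^3}=0.
$$
Sending $w$ to $w+xy^{p-1}$ gives $u(L_1)\cong u(L_0)$. However, the kernel of the $p$-map of $L_t$ has dimension $2-t$.
\end{exa}

\begin{exa}
The condition on tori cannot be dropped for general perfect fields. The one-dimensional tori over $\F_5$ given by $x^5=2x$ and by $x^5=3x$ are not isomorphic, but both have the enveloping algebra $\F_5\times\F_{625}$.
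\end{exa}

We turn to part (2) of Theorem B. From now on $p=2$, and $i,j,k$ denote the indices $1,2,3$ in some order. Let $\fa$ be the abelian Lie algebra with basis $n_1,n_2,n_3,e_1,e_2$ and zero $2$-map. Let $Z$ be the space with basis $\tau$ and $y_i,z_i,w_i$ ($1\leq i\leq3$). The $n_i$ act on $Z$ by
$$
n_i\cdot\tau=z_i,\qquad n_i\cdot y_i=w_i,\qquad n_i\cdot z_j=w_k,
$$
all other values on basis elements being zero. Let $Z_1$ and $Z_2$ be copies of $Z$, and put $\tilde Z=Z\oplus Z_1\oplus Z_2$. We let $e_s$ act as the identification $Z_s\to Z$ and as zero on the other two summands. Then $\tilde Z$ is a restricted $\fa$-module.

Regard $\tilde Z$ as an abelian Lie algebra with zero $2$-map, so that $\fa$ acts on $u(\tilde Z)$ by derivations. Let $Q\su u(\tilde Z)$ be the span of the products of two elements of $\tilde Z$. Let $Q^\flat$ be a copy of the module $Q$, in which $r^\flat$ corresponds to $r\in Q$. Put
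$$
K=\langle a_1,a_2,a_3,b\rangle_\F\oplus A,\qquad A=\F v\oplus\tilde Z\oplus Q^\flat .
$$
We make $K$ a restricted Lie algebra in which $A$ is central with zero $2$-map and
$$
a_i^2=y_i,\qquad [a_j,a_k]=z_i,\qquad [a_i,b]=w_i,\qquad b^2=v.
$$
Set $n_i\cdot a_i=b$, and let all other actions of the basis of $\fa$ on $a_1,a_2,a_3,b,v$ be zero. Then $\fa$ acts on $K$ by restricted derivations.

Consider the following elements of $Q$:
$$
c_k=\tau w_k+z_iz_j+y_kz_k,\qquad d_i=y_jy_k.
$$
They are annihilated by $e_1$ and $e_2$, and
\begin{equation}\label{cocycle}
n_k\cdot c_k=z_iw_i+z_jw_j,\qquad n_i\cdot c_k=y_kw_j=n_j\cdot d_i,\qquad n_i\cdot d_i=0.
\end{equation}
For $t\in\{0,1\}$, let $L_t=\fa\oplus K$, where $[n,x]=n\cdot x$ for $n\in\fa$ and $x\in K$, and
$$
[n_i,n_j]=c_k^\flat+tw_k,\qquad n_i^2=d_i^\flat,\qquad [e_s,\fa]=0,\qquad e_s^2=0.
$$
The first equation in \eqref{cocycle} gives the Jacobi identity for $n_1,n_2,n_3$, and the other two give $(\ad n_i)^2=\ad d_i^\flat$. The remaining axioms follow from the action of $\fa$ on $K$ and the centrality of $A$ in $K$. So $L_t$ is a restricted Lie algebra. Every $x\in L_t$ satisfies $x^2\in K$, $x^4\in A$ and $x^8=0$. Hence $L_t\in{\mathcal F}_2$.

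\begin{lem}\label{iso-2}
We have $u(L_1)\cong u(L_0)$.
\end{lem}
\Proof We compute in $u(L_0)$, and take $(i,j,k)$ to be a cyclic permutation of $(1,2,3)$. The subalgebra $u(A)$ is central in $u(K)$, and every element of $\w(A)$ has square zero. Put
$$
\varepsilon=1+\tau,\qquad s_i=a_ja_k,\qquad C=z_1a_1+z_2a_2+z_3a_3.
$$
Then $\varepsilon^2=1$, $[n_i,\varepsilon]=z_i$ and $[C,a_i]=0$. The relations of $K$ also give, for $1\leq l\leq3$,
\begin{gather*}
[s_i,a_l]=\delta_{il}C+z_ia_l,\qquad s_i^2=d_i+z_is_i,\\
[s_i,s_j]=a_kC=z_is_j+z_js_i+z_iz_j+y_kz_k .
\end{gather*}
Define a linear map $\varphi:L_1\to u(L_0)$ which fixes $e_1$, $e_2$ and $\tilde Z$ pointwise by
\begin{gather*}
\varphi(n_i)=n_i+\varepsilon s_i,\qquad \varphi(a_i)=\varepsilon a_i,\qquad \varphi(b)=\varepsilon b+C,\qquad \varphi(r^\flat)=r^\flat+r,\\
\varphi(v)=\varphi(b)^2=v+\varepsilon(z_1w_1+z_2w_2+z_3w_3)+z_1z_2z_3.
\end{gather*}
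Since $\varphi(A)\su\w(A)$, $\varepsilon^2=1$ and $[C,a_i]=0$, the relations of $K$ are preserved. So are the relations for the brackets and squares of the $e_s$, and those for the action of $n_i$ on $\tilde Z\oplus Q^\flat$. Next,
\begin{align*}
[\varphi(n_i),\varphi(a_l)]&=z_ia_l+\delta_{il}\varepsilon b+[s_i,a_l]=\delta_{il}\varphi(b),\\
\varphi(n_i)^2&=d_i^\flat+z_is_i+s_i^2=\varphi(d_i^\flat),\\
[\varphi(n_i),\varphi(n_j)]&=c_k^\flat+(z_is_j+\varepsilon a_kb)+(z_js_i+\varepsilon ba_k)+[s_i,s_j]\\
&=c_k^\flat+\varepsilon w_k+z_iz_j+y_kz_k=\varphi(c_k^\flat+w_k).
\end{align*}
Finally, $\varphi(a_j)$ commutes with $\varphi(n_i)$ and with $[\varphi(n_i),\varphi(n_j)]\in u(A)$. So $\varphi(n_i)$ commutes with $\varphi(b)=[\varphi(n_j),\varphi(a_j)]$, and hence with $\varphi(v)$. Thus $\varphi$ extends to a homomorphism $u(L_1)\to u(L_0)$. It fixes the basis modulo $\w^2(L_0)$, so it is an isomorphism.
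\qed

The next lemma completes the proof of Theorem B.

\begin{lem}
The quotients $L_t/(L_t'^2+\gamma_5(L_t))$, for $t=0$ and $t=1$, are not isomorphic as Lie algebras.
\end{lem}
\Proof If $x,y\in Z$ have the copies $x'\in Z_1$ and $y''\in Z_2$, then $xy=e_1\cdot(e_2\cdot(x'y''))$ in $Q$. Hence
\begin{equation}\label{deep}
c_k^\flat\in[e_1,[e_2,Q^\flat]],\qquad\text{while}\qquad [e_1,[e_2,L_t]]\su Q^\flat.
\end{equation}
It follows that $L_t'=\F b+\fa\cdot\tilde Z+\fa\cdot Q^\flat$. This space is abelian and does not depend on $t$. So $L_t'^2=\F v$, and $\gamma_5(L_t)$ does not depend on $t$ either. Modulo the ideal $Q^\flat$ we have $\gamma_3(L_t)=\fa\cdot(\fa\cdot\tilde Z)$. Any product of four elements of $\fa$ annihilates $\tilde Z$, so $\gamma_5(L_t)\su Q^\flat$.

The two quotients thus have the same underlying space $V$. Their brackets are $\mu$ and $\mu+\nu$, where $\nu(n_i,n_j)=w_k$, and $\nu$ vanishes if one argument is $e_s$ or comes from $K$. Give $e_s$ degree $0$; $n_i,a_i,\tau$ degree $1$; $b,y_i,z_i$ degree $2$; $w_i$ degree $3$; and $v$ degree $4$. Grade $Z_1$ and $Z_2$ like $Z$, and put $\deg r^\flat=\deg r-2$. This grades $L_0$ and $V$, with $\mu$ of degree $0$ and $\nu$ of degree $1$.

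For $f\in\operatorname{End}(V)$, put
$$
(\partial_\mu f)(x,y)=f\mu(x,y)+\mu(fx,y)+\mu(x,fy),
$$
and define $\partial_\nu$ in the same way. Let $\xi$ be an indeterminate. Multiplying the component of degree $d$ by $\xi^d$ shows that $\mu+\nu$ and $\mu+\xi\nu$ are isomorphic over $\F(\xi)$. Suppose that $\mu$ and $\mu+\nu$ are isomorphic. Then the kernel of $\partial_\mu+\xi\partial_\nu$, which is a direct summand of the $\F[\xi]$-module $\operatorname{End}(V)[\xi]$, has rank $\dim\ker\partial_\mu$. So every element of $\ker\partial_\mu$ is the constant term of an element of this kernel. We apply this to the operator $\Delta$ that multiplies the component of degree $d$ by $d$. It satisfies $\partial_\mu\Delta=0$ and $\partial_\nu\Delta=\nu$. Comparing coefficients of $\xi$, we find $f\in\operatorname{End}(V)$ with $\partial_\mu f=\nu$.

Write $[\ ,\ ]$ for $\mu$. Since $\nu(e_s,V)=0$, we have $f[e_s,x]=[fe_s,x]+[e_s,fx]$ for all $x\in V$. By \eqref{deep}, $f(c_k^\flat)$ therefore lies in the image of the ideal $Q^\flat$. Now compare the coefficients of $w_k$ in
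$$
w_k=f(c_k^\flat)+[fn_i,n_j]+[n_i,fn_j].
$$
If $\zeta_i$ is the coefficient of $z_i$ in $fn_i$, we get $1=\zeta_i+\zeta_j$ for all $i\neq j$. Adding these three equations gives $1=0$, a contradiction.
\qed

\end{document}
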